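\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Long-time state of the quantized three-level amplifier:\\ photon statistics, phase coherence and entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-level maser with a quantized, lossless cavity mode was analyzed numerically as a heat engine by Boukobza and Tannor [Phys. Rev. A {\bf 74}, 063822 (2006)]. We derive its long-time state from the full master equation, with error bounds, at any coupling strength. The $m$th diagonal of the field density matrix approaches a moving Gaussian multiplied by $t^{-\kappa m^2}$, with $\kappa$ given in closed form. Phase coherence is therefore lost algebraically, and the amplitude of a coherent signal diverges for $\kappa<1/2$ and vanishes for $\kappa>1/2$. The light is in general not Poissonian. We obtain its Fano factor, its entropy up to a vanishing error and the leading correction to its ergotropy, and we prove that the efficiency tends to the value of Scovil and Schulz-DuBois. Finally, we show that matter-field entanglement at long times is decided by an explicit quasi-stationary profile. At strong coupling, an initial Fock state leads to exact separability after a finite time. If instead the cold reservoir is cold enough, every initial state becomes entangled and stays so forever.
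\end{abstract}

\maketitle

\section{Introduction}

Scovil and Schulz-DuBois recognized that a three-level maser is a heat engine, and identified its efficiency with the ratio of the signal and pump frequencies \cite{SSD}. Alicki defined heat and work for driven open systems \cite{Alicki}, and Geva and Kosloff applied these definitions to the amplifier with a classical field \cite{Geva}. Boukobza and Tannor quantized the field, obtaining the extended dissipative Jaynes-Cummings model (ED-JCM) \cite{BT,BT2}. Their simulations showed a constant output power, a loss of phase coherence and an apparently linear rise of the field entropy. They found the Scovil--Schulz-DuBois efficiency numerically, and conjectured that matter and field are not entangled at long times.

The phase-space properties of such amplifiers were studied further by Perl, Band and Boukobza \cite{Perl}. Li, Kim, Agarwal and Scully added cavity loss and obtained the stationary photon distribution by adiabatic elimination of the atom \cite{Li}. Exact continued-fraction methods for one-atom and few-atom lasers also rely on cavity loss \cite{Ginzel,Hartmann}. For the lossless engine, the closest work is that of Niedenzu, Huber and Boukobza \cite{NHB}. They took the field to be Poissonian, on numerical evidence, and concluded that several definitions of work share the same limiting efficiency. To our knowledge, the long-time state has not been derived from the master equation, and neither the decay law of its coherence nor the fate of its entanglement is known.

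This paper settles these questions by two theorems. The first gives the leading behavior of every diagonal of the field density matrix. It proves the numerical results of Ref.~\cite{BT} for power and efficiency, and corrects both the linear entropy law and the Poissonian description. The second gives a criterion for entanglement at long times. It shows that the conjecture of Ref.~\cite{BT} holds for the parameters used there when the cavity starts in a Fock state, but is false in general. No adiabatic elimination or weak-coupling expansion is made beyond the master equation itself.

Section II sets up the equations of motion. Section III presents the long-time state, its photon statistics and its coherence. Section IV treats entropy and entanglement, and Section V the thermodynamic fluxes and extractable work. Section VI concludes. The two theorems are proved in Appendices I--III.

\section{The ED-JCM equations of motion}

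We set $\hbar=k_B=1$ and write $\sigma_{ij}=\ket i\bra j$ and $\hat n=\hat a^\dagger\hat a$. The hot reservoir couples levels $0$ and $1$, at frequency $\omega_p$. The cold reservoir couples levels $0$ and $2$. The mode, of frequency $\omega_s$, is resonant with the transition $1\leftrightarrow2$. In the interaction picture \cite{BT},
\begin{equation}
\dot\rho=-i[V,\rho]+\big(a\mathcal D[\sigma_{10}]+b\mathcal D[\sigma_{01}]+c\mathcal D[\sigma_{20}]+d\mathcal D[\sigma_{02}]\big)\rho,
\qquad V=\lambda(\sigma_{21}\hat a^\dagger+\sigma_{12}\hat a),
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The rates are related to the decay constants and thermal photon numbers of the reservoirs by
\[
a=2\Gamma_{01}n_{01},\quad b=2\Gamma_{01}(n_{01}+1),\quad c=2\Gamma_{02}n_{02},\quad d=2\Gamma_{02}(n_{02}+1).
\]
We abbreviate
\[
\alpha=a+c,\quad \gamma=\frac{b+d}2,\quad \beta=\frac{b-d}2,\quad g_n=\lambda\sqrt{n+1},\quad W(s)=2(s+\alpha)(s+\gamma)-ab-cd .
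\]
Throughout, $\lambda>0$ and $n_{01}>n_{02}>0$, so that $ad>bc$. This is the engine regime. All moments of $\hat n$ are assumed finite in $\rho(0)$. The letter $C$ and the symbols $O$ and $\asymp$ involve positive constants that may depend on the parameters, on $\rho(0)$ and on the index $m$ below.

\subsection{Coherence sectors}

The evolution is covariant under the rotations generated by $\hat n+\sigma_{11}$. For each $m\ge0$ the following elements therefore evolve among themselves:
\begin{gather*}
z_n=\bra{0,n+m}\rho\ket{0,n},\quad x_n=\bra{1,n+m}\rho\ket{1,n},\quad y_n=\bra{2,n+m}\rho\ket{2,n},\\
e_n=\bra{1,n+m}\rho\ket{2,n+1},\quad f_n=\bra{2,n+m+1}\rho\ket{1,n}.
\end{gather*}
Here $n\ge-1$, and elements with a negative photon number are zero. Let $\Omega_n=g_{n+m}+g_n$ and
\[
u_n=x_n+y_{n+1},\quad \delta_n=x_n-y_{n+1},\quad w_n=i\Omega_n(e_n+f_n),\quad k_n=i(f_n-e_n).
\]
The master equation becomes
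\begin{align}
\dot z_n&=-\alpha z_n+\tfrac b2(u_n+\delta_n)+\tfrac d2(u_{n-1}-\delta_{n-1}),\nonumber\\
\dot u_n&=-\gamma u_n+az_n+cz_{n+1}-\beta\delta_n-\lambda^2m\,w_n/\Omega_n^2,\nonumber\\
\dot w_n&=-\gamma w_n+\lambda^2m\,u_n,\label{eom}\\
\dot\delta_n&=-\gamma\delta_n-\Omega_nk_n+F_n,\qquad F_n=az_n-cz_{n+1}-\beta u_n,\nonumber\\
\dot k_n&=-\gamma k_n+\Omega_n\delta_n .\nonumber
\end{align}
For $m=0$ the terms proportional to $m$ are absent. In that sector $j_n=g_nk_n$ is the probability current from $\ket{1,n}$ to $\ket{2,n+1}$, and
\begin{gather}
\dot x_n=az_n-bx_n-j_n,\qquad \dot y_n=cz_n-dy_n+j_{n-1},\qquad \dot z_n=-\alpha z_n+bx_n+dy_n,\nonumber\\
\dot j_n=2g_n^2(x_n-y_{n+1})-\gamma j_n.\label{eom0}
\end{gather}

\subsection{Renewal form}

In the quantum-jump picture \cite{Dalibard}, the sector $m=0$ describes visits to the states $\ket{0,n}$, separated by excursions into the doublets $\{\ket{1,n},\ket{2,n+1}\}$. The doublet $n=-1$ consists of $\ket{2,0}$ alone. Let $U_n(\tau)$ be the no-jump propagator of doublet $n$, so that $\|U_n(\tau)\|^2\le e^{-\min(b,d)\tau}$. The corresponding block of $\rho$ is
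\begin{equation}
\rho^{(n)}(t)=U_n(t)\rho^{(n)}(0)U_n^\dagger(t)+\int_0^tU_n(\tau)\,\mathrm{diag}\big(az_n(t-\tau),cz_{n+1}(t-\tau)\big)\,U_n^\dagger(\tau)\,d\tau .\label{block}
\end{equation}
Put $P_n^{ij}=|U_n^{ij}|^2$ and denote Laplace transforms by a bar. Equation~(\ref{eom0}) gives
\begin{equation}
\bar P_n^{12}=\bar P_n^{21}=\frac{2g_n^2}{E_n},\quad
\bar P_n^{11}=\frac{(s+d)(s+\gamma)+2g_n^2}{E_n},\quad
\bar P_n^{22}=\frac{(s+b)(s+\gamma)+2g_n^2}{E_n},\label{Pbar}
\end{equation}
with $E_n=(s+\gamma)[(s+b)(s+d)+4g_n^2]$. Excursions lead from $\ket{0,n}$ to $\ket{0,n'}$ with the kernels $T_{n'n}(\tau)$, where
\begin{equation}
T_{n+1,n}=ad\,P_n^{21},\qquad T_{n,n+1}=bc\,P_n^{21},\qquad T_{nn}=ab\,P_n^{11}+cd\,P_{n-1}^{22}.\label{T}
\end{equation}

\section{Long-time behavior of the amplifier}

\subsection{The density matrix}

Define
\begin{equation}
v=\frac{ad-bc}{2(\alpha+\gamma)},\qquad
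\sigma^2=\frac{ad+bc-4v^2}{2(\alpha+\gamma)},\qquad
\kappa=\frac{\lambda^2\alpha}{2\gamma(ad-bc)},\label{const}
\end{equation}
together with
\[
p_0=\frac{\gamma}{\alpha+\gamma},\qquad p_1=p_2=\frac{\alpha}{2(\alpha+\gamma)},\qquad
G_t(n)=\frac{e^{-(n-vt)^2/2\sigma^2t}}{\sqrt{2\pi\sigma^2t}} .
\]

\medskip\noindent{\bf Theorem 1.} {\it For each $m\ge0$ there is a number $C_m$, linear in $\rho(0)$ and with $C_0=1$, such that for $i=0,1,2$,
\begin{equation}
\sum_{n\ge0}\Big|(vt)^{\kappa m^2}\bra{i,n+m}\rho(t)\ket{i,n}-C_m\,p_i\,G_t(n)\Big|=O(t^{-1/2}\ln t).\label{main}
\end{equation}
If $\rho(0)$ is the product of a diagonal matter state and a coherent state of nonzero amplitude, then $C_m\ne0$ for every $m$. For every initial state,
\begin{gather}
\Big\|\rho(t)-\sum_ip_i\sigma_{ii}\otimes G_t(\hat n)\Big\|_1\to0,\label{trace}\\
\langle\hat n\rangle=vt+o(\sqrt t),\qquad \langle(\hat n-vt)^2\rangle=\sigma^2t+o(t).\label{moments}
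\end{gather}}

The proof is in Appendix II. Each sector has an exactly conserved linear functional, whose weights grow as $n^{\kappa m^2}$ and whose value is $C_m$. After reweighting by this functional, every sector reduces to the same classical random walk.

\subsection{Photon statistics}

By Eq.~(\ref{moments}), the Fano factor tends to
\begin{equation}
\frac{\sigma^2}{v}=\frac{ad+bc}{ad-bc}-\frac{ad-bc}{(\alpha+\gamma)^2}.\label{fano}
\end{equation}
It is independent of $\lambda$ and in general differs from one. The limit $g^{(2)}(0)\to1$ found in Ref.~\cite{NHB} holds for any finite Fano factor, so it does not imply Poissonian light. The adiabatic rate equation of Ref.~\cite{Li}, taken without loss, yields only the first term of Eq.~(\ref{fano}). The second term expresses the regularity of the pump cycle, an effect known from multilevel lasers \cite{Ritsch} and from the counting statistics of the semiclassical maser \cite{Kalaee}. Since $b>a$, that term is smaller in magnitude than $4ad/(3a+d)^2\le1/3$, so the Fano factor exceeds $2/3$. The parameters of Ref.~\cite{BT} are $\lambda=1$, $\Gamma_{01}=\Gamma_{02}=10^{-3}$, $n_{01}=10$ and $n_{02}=0.1$. They give $\sigma^2/v\approx1.184$.

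\subsection{Phase coherence}

We insert Eq.~(\ref{main}) in $\langle\hat a^m\rangle=\sum_{i,n}\sqrt{(n+m)!/n!}\,\bra{i,n+m}\rho\ket{i,n}$. Photon numbers that are not of order $t$ are negligible by Eq.~(\ref{tails}) of Appendix I, so
\begin{equation}
\langle\hat a^m\rangle=(vt)^{m/2-\kappa m^2}\big[C_m+O(t^{-1/2}\ln t)\big].\label{amp}
\end{equation}
The factors $t^{-\kappa m^2}$ are the Fourier coefficients of a Gaussian phase distribution of variance $2\kappa\ln t$. A dephasing rate proportional to $m^2/n$ is familiar from laser theory \cite{SL}. Here it arises because the dressed-state energies depend on $n$, and it is integrated along $n\simeq vt$.

Equation~(\ref{amp}) reveals a threshold inside the engine regime. The amplitude of a coherent signal grows without bound if and only if $\kappa<1/2$, that is,
\begin{equation}
\lambda^2\alpha<\gamma(ad-bc).\label{threshold}
\end{equation}
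If the inequality is reversed, the amplitude tends to zero while the energy keeps growing. The parameters of Ref.~\cite{BT} give $\kappa\approx2.1\times10^4$.

\section{Entropy and entanglement in the ED-JCM}

\subsection{Entropy of the field}

We now show that the reduced field state $\rho_f$ has entropy
\begin{equation}
S_f=\tfrac12\ln(2\pi e\sigma^2t)+o(1).\label{entropy}
\end{equation}
The growth is thus logarithmic. A Poissonian field would have $v$ in place of $\sigma^2$.

The upper bound follows from Eq.~(\ref{moments}) and Klein's inequality, $S_f\le-\Tr\rho_f\ln G_t(\hat n)+\ln\Tr G_t(\hat n)$. For the lower bound, number the eigenvalues of $\rho_f$ from zero in decreasing order. Let $\Lambda_t(r)$ be $\sqrt t$ times eigenvalue number $\lfloor r\sqrt t\rfloor$. Then $S_f=\frac12\ln t-\int_0^\infty\Lambda_t\ln\Lambda_t\,dr$. The $\ell^1$ distance between ordered spectra is at most the trace-norm distance between the operators \cite{Bhatia}. Hence Eq.~(\ref{trace}) gives
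\begin{equation}
\Lambda_t(r)\to(2\pi\sigma^2)^{-1/2}e^{-r^2/8\sigma^2}\quad\text{in }L^1(0,\infty).\label{spec}
\end{equation}

Large values of $\Lambda_t$ need a separate bound. Let $\Pi_l$ be the spectral projectors of $\hat n+\sigma_{11}$. The Cauchy-Schwarz inequality gives
\[
\rho(0)\le\sum_{l\ge0}(l+1)(l+2)\,\Pi_l\rho(0)\Pi_l .
\]
The right side is a multiple of a state with finite moments, whose field remains diagonal in the Fock basis. The evolution preserves the inequality. Applying Eq.~(\ref{main}) with $m=0$ to that state, we find $\Lambda_t\le C+\mathcal E_t$, where $\sup\mathcal E_t=O(\ln t)$ and $\int\mathcal E_t=O(t^{-1/2}\ln t)$. The region $\Lambda_t>2C$ therefore contributes $o(1)$ to the entropy. Equation~(\ref{spec}) handles the region $1<\Lambda_t\le2C$, and Fatou's lemma the region $\Lambda_t\le1$. This proves Eq.~(\ref{entropy}).

\subsection{The quasi-stationary profile}

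Equation~(\ref{trace}) says that matter and field become uncorrelated in trace norm. Whether they become exactly separable depends on the exponentially small population left at low photon numbers. This population can be found in closed form.

Let $\theta_c$ be the smaller root of $W(-\theta_c)=2\sqrt{abcd}$. Write $B=b-\theta$, $D=d-\theta$ and $\Delta=BD+aD+cB$. Define $\theta\in(0,\theta_c)$ and $q\in(1,\sqrt{ad/bc})$ by
\begin{equation}
\frac{ad}q+bcq=W(-\theta),\qquad \frac{ad}q-bcq=\frac{\theta(\gamma-\theta)\Delta}{2\lambda^2}.\label{quant}
\end{equation}
Then set
\begin{align}
j_n^*&=\theta\Delta\,(n+1)q^n,&
x_n^*&=[(a-\theta)D-\theta c](n+1)q^n-ad\,nq^{n-1},\nonumber\\
z_n^*&=bD(n+1)q^n-dB\,nq^{n-1},&
y_n^*&=bc(n+1)q^n+[\theta a-(c-\theta)B]\,nq^{n-1},\label{profile}
\end{align}
and $e_n^*=ij_n^*/2g_n$. Appendix I shows that $\theta$ and $q$ exist and are unique, and that $x_n^*,y_n^*,z_n^*>0$. It also shows that every initial state has a constant $K>0$ such that, for $m=0$ and each fixed $n$,
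\begin{equation}
e^{\theta t}(x_n,y_n,z_n,e_n)\to K\,(x_n^*,y_n^*,z_n^*,e_n^*).\label{qsd}
\end{equation}
The form $(n+1)q^n$ is that of the ground state of the discrete Coulomb problem \cite{Bank}, to which the eigenvalue equation for $j_n$ reduces.

\subsection{Entanglement}

Consider the operator
\[
\rho^*_\mu=\sum_{n\ge0}\Big[x_n^*\ket{1,n}\bra{1,n}+y_n^*\ket{2,n}\bra{2,n}+\mu|e_n^*|\big(\ket{1,n}\bra{2,n+1}+\mathrm{H.c.}\big)\Big].
\]
Let $\mu_*$ be the supremum of the $\mu\ge0$ for which all its truncations to finitely many photons are positive and separable. For operators of this form, a positive partial transpose does not imply separability \cite{Quesada}. However, $\mu_*$ is determined within a factor of two by
\begin{equation}
\mu_0^2=\inf_{n\ge0}\frac{\min(x_n^*y_{n+1}^*,\,x_{n+1}^*y_n^*)}{|e_n^*|^2}.\label{mu0}
\end{equation}

\noindent{\bf Theorem 2.} {\it We have $\mu_0/2\le\mu_*\le\mu_0$, and the following statements hold.

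(a) If $\mu_*<1$, then for every initial state $\rho(t)$ is entangled at all sufficiently large times. If $\mu_0<1$, its partial transpose is not positive at those times.

(b) If $\mu_*>1$ and $\rho(0)$ is a finite mixture of states $\ket{i,n}$, then $\rho(t)$ is separable at all sufficiently large times.

(c) We have $\mu_*>1$ whenever $\lambda^2\min(1,2c/a)>d^2$. On the other hand, $\mu_0\to0$ as $n_{02}\to0$ at fixed $\lambda,\Gamma_{01},\Gamma_{02},n_{01}$.}

\medskip
For $\mu>\mu_0$, a $2\times2$ principal minor of $\rho_\mu^*$ or of its partial transpose is negative. This gives $\mu_*\le\mu_0$. For $\mu\le\mu_0/2$, divide each diagonal element equally between the photon-number pairs $\{n-1,n\}$ and $\{n,n+1\}$. Each pair then carries a positive two-qubit operator with positive partial transpose, which is separable \cite{Peres}. This gives $\mu_*\ge\mu_0/2$.

For (a), we average $\rho(t)$ over the rotations generated by $\hat n+\sigma_{11}$, project on levels $1$ and $2$, and truncate the photon number. These operations are local and preserve separability. By Eq.~(\ref{qsd}), the result multiplied by $e^{\theta t}$ converges to a truncation of $K\rho_1^*$, up to local phases. The separable cone is closed, so an entangled limit implies entanglement at all large times. If $\mu_0<1$, one of the minors $x_{n+1}y_n-|e_n|^2$ of the partial transpose is eventually negative.

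Part (b) is harder, because separability requires control of all photon numbers at once, including $n\gg t$. It is proved in Appendix III.

For (c), Eqs.~(\ref{eig}) and (\ref{inv}) below give $x_n^*>y_{n+1}^*>j_n^*/d$ and $y_0^*>cj_0^*/(ad)$. We also have $j_{n-1}^*j_{n+1}^*=n(n+2)j_n^{*2}/(n+1)^2$ and $j_1^*>2j_0^*$. Substitution in Eq.~(\ref{mu0}) yields $\mu_0^2\ge(4\lambda^2/d^2)\min(1,2c/a)$, which proves the first claim. For the second, the term $n=0$ gives
\begin{equation}
\mu_0^2\le\frac{4\lambda^2\,bc\,x_1^*}{(\theta\Delta)^2}.\label{cold}
\end{equation}
As $c\to0$, any limit point of $\theta$ satisfies $W(-\theta)=\theta(\gamma-\theta)\Delta/2\lambda^2$. It is nonzero because $W(0)=ad$. It is below $\min(b,d)$ by Appendix I, whose bound on $\theta_c$ also holds at $c=0$. Both sides of this equation are therefore positive. Hence $q$ and $x_1^*$ stay bounded, $\theta\Delta$ stays away from zero, and $\mu_0\to0$.

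For the parameters of Ref.~\cite{BT}, $\lambda^2\min(1,2c/a)=0.02$ and $d^2<5\times10^{-6}$. The entanglement generated from the state $\ket{1,0}$ used there thus ends in finite time, as in the sudden death of Ref.~\cite{Yu}. In contrast, take $a=1$, $b=d=2$, $c=0.01$ and $\theta=0.2$. Equation~(\ref{quant}) then gives $\lambda\approx1.066$ and $q\approx2.36$, and Eq.~(\ref{cold}) gives $\mu_0<0.66$. This engine stays entangled forever, although both reservoirs have positive temperature.

\section{Thermodynamic analysis of the long-time solution}

\subsection{Heat fluxes, power and efficiency}

We use the bipartite definitions of heat and power \cite{BT2}. Let $P_i(t)$ be the matter populations. The heat fluxes are $\dot Q_H=\omega_p(aP_0-bP_1)$ and $\dot Q_C=(\omega_p-\omega_s)(cP_0-dP_2)$. Including $V$ in these definitions adds terms proportional to $\langle V\rangle$, which decays as $e^{-\gamma t}$ by Eq.~(\ref{eom}). The power delivered to the field is
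\[
P_f=\omega_s\sum_nj_n=\omega_s(aP_0-bP_1-\dot P_1).
\]
Theorem 1 gives $P_i=p_i+O(t^{-1/2}\ln t)$, and Appendix II gives $\dot P_1=O(t^{-1/2}\ln t)$. Since $ap_0-bp_1=dp_2-cp_0=v$, we obtain
\begin{equation}
P_f\simeq\omega_sv,\qquad \dot Q_H\simeq\omega_pv,\qquad \dot Q_C\simeq-(\omega_p-\omega_s)v,\qquad
\frac{P_f}{\dot Q_H}\simeq\frac{\omega_s}{\omega_p},
\end{equation}
each with error $O(t^{-1/2}\ln t)$. The rate $v$ agrees with the strong-field semiclassical rate \cite{BT} and with the lossless limit of Ref.~\cite{Li}. Here it is proved for every $\lambda>0$ and every initial state, including the vacuum. With $\omega_s=0.075$, the parameters of Ref.~\cite{BT} give $\omega_sv=4.5975\times10^{-5}$. This matches all five digits of the numerical fit reported there.

\subsection{Extractable work}

The ergotropy $\mathcal W$ is the energy minus the passive energy \cite{Allah}. The passive energy of the field is $\omega_s\sqrt t\int r\Lambda_t\,dr+O(1)$. By Eq.~(\ref{spec}) and Fatou's lemma, it is at least $\omega_s\sqrt{8\sigma^2t/\pi}+o(\sqrt t)$. Conversely, the unitary that reorders Fock states by their distance from $vt$ leaves an energy of at most $\omega_s\langle2|\hat n-vt|+1\rangle$. Equations~(\ref{main}) and (\ref{moments}) give this the same leading value. Therefore
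\begin{equation}
\mathcal W=\omega_s\Big[vt-\sqrt{8\sigma^2t/\pi}+o(\sqrt t)\Big].
\end{equation}
This proves the convergence of the ergotropic efficiency argued in Ref.~\cite{NHB}, and gives the correct coefficient of the leading correction. A displacement alone extracts only $\omega_s|\langle\hat a\rangle|^2=O(t^{1-2\kappa})$, a vanishing fraction of $\mathcal W$.

\section{Conclusion}

We have derived the long-time state of the fully quantized three-level amplifier. Its power, photon noise, entropy and ergotropy are asymptotically independent of the matter-field coupling. Its coherence and entanglement are not. The coupling fixes the exponent $\kappa$, and with it whether a coherent amplitude survives amplification. Together with the reservoir temperatures, it also decides whether entanglement ends in finite time or persists with exponentially small weight at low photon numbers.

The results concern the resonant, lossless model, and the error constants are not uniform in the parameters. Theorem 2 does not decide the boundary case $\mu_*=1$. Its part (b) does not cover coherent initial states, for which we have shown only the approach to a product state in Eq.~(\ref{trace}).

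\section*{Appendix I: Derivation of the quasi-stationary profile}

\emph{Existence.} On $[0,\min(\alpha,\gamma)]$ the function $W(-\theta)$ decreases from $ad+bc$ to $-ab-cd$, so $\theta_c$ lies inside this interval. Moreover $\theta_c<\min(b,d)$. Indeed, suppose $d\le b$ and $d<\alpha$. Then $W(-d)=(\alpha-d)(b-d)-ab-cd<0$, because $c<d$. The case $b\le d$, $b<\alpha$ follows in the same way from $a<b$. Thus $B,D,\Delta>0$ on $[0,\theta_c]$.

Let $q$ be the smaller root of the first equation in (\ref{quant}). It increases from $1$ to $\sqrt{ad/bc}$ as $\theta$ runs over $[0,\theta_c]$. The left side of the second equation then falls from $ad-bc$ to zero. The right side starts at zero and ends positive, so a solution exists.

Substitution of Eq.~(\ref{profile}) gives
\begin{gather}
Bx_n^*=az_n^*-j_n^*,\qquad Dy_n^*=cz_n^*+j_{n-1}^*,\qquad(\alpha-\theta)z_n^*=bx_n^*+dy_n^*,\label{eig}\\
x_n^*-y_{n+1}^*=q^n\Big[(n+1)W(-\theta)-\frac{n\,ad}q-(n+2)bcq\Big]=q^n\Big(\frac{ad}q-bcq\Big)=\frac{(\gamma-\theta)j_n^*}{2g_n^2}.\label{inv}
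\end{gather}
So the profile multiplied by $e^{-\theta t}$ solves Eq.~(\ref{eom0}).

\emph{Positivity.} Let $q_0=dB/(bD)$. For all $\theta\in(0,\theta_c]$,
\[
\frac{ad}{q_0}+bcq_0-W(-\theta)=\frac{2\theta(\gamma-\theta)\Delta}{BD}>0 .
\]
Hence $q_0$ never lies between the two roots of the first equation in (\ref{quant}). At $\theta=0$ it equals $1$, which is below the larger root $ad/bc$. By continuity $q_0<q$. It follows that $z_n^*\asymp(n+1)q^n$ is positive. Equations~(\ref{eig}) and (\ref{inv}) then show that $y_n^*$ and $x_n^*$ are positive.

\emph{Convergence.} Eliminating the doublets gives $(\alpha-\theta)z^*=\bar T(-\theta)z^*$. By Eq.~(\ref{T}), $\psi_n=(bc/ad)^nz_n^*$ is the corresponding left eigenvector. It decays exponentially. The kernels
\[
\frac{\psi_{n'}}{\psi_n}\,e^{\theta\tau}\,(e^{-\alpha\,\cdot}*T_{n'n})(\tau)
\]
therefore have total mass one for each $n$, and define a Markov renewal process. Its sojourn times are absolutely continuous and have bounded means, since $\theta<\min(\alpha,b,d)$. Its embedded chain is irreducible, with invariant measure $\psi_nz_n^*$. This measure is summable because $q^2<ad/bc$, so the chain is positive recurrent.

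We apply the Markov renewal theorem \cite{Asmussen}. For such a process with any initial delay, the expected measure of entries into $n$, convolved with a decaying exponential, converges at long times. The limit is the integral of the exponential times the stationary probability of $n$, divided by the mean sojourn time.

In our case this convolution is $\psi_ne^{\theta t}z_n(t)$. The initial delay measure has total mass $\Tr\Psi\rho(0)$. Here $\Psi$ is the bounded block-diagonal operator equal to $\psi_n$ on $\ket{0,n}$, and to
\[
\int_0^\infty e^{\theta\tau}U_n^\dagger(\tau)\,\mathrm{diag}(b\psi_n,d\psi_{n+1})\,U_n(\tau)\,d\tau
\]
on doublet $n$. Since $\int U_n^\dagger\mathrm{diag}(b,d)U_n\,d\tau=1$, we have $\Psi\ge C^{-1}(qbc/ad)^{\hat n}$. Thus $e^{\theta t}z_n\to Kz_n^*$ with $K>0$. This limit also shows that $\theta$ is unique. Dominated convergence in Eq.~(\ref{block}) completes the proof of Eq.~(\ref{qsd}).

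\emph{Tails.} By construction, $\Tr\Psi\rho(t)=e^{-\theta t}\Tr\Psi\rho(0)$. The lower bound on $\Psi$ then makes the probability of $\hat n<v_-t$ exponentially small, for some $v_-\in(0,v)$. In the other direction, $\hat n+\sigma_{11}$ increases only by absorption from the hot reservoir. Its increase is therefore dominated by a Poisson variable of mean $at$. With $v_+=3a>v$, we get for all $l,l'$
\begin{equation}
\big\langle(\hat n+1)^l\,\mathbf 1_{\hat n\notin[v_-t,v_+t]}\big\rangle=O(t^{-l'}).\label{tails}
\end{equation}
By positivity of $\rho$, the same bound holds for polynomially weighted sums of the elements of any fixed sector. All such sums are also finite on bounded time intervals, which justifies the termwise operations below.

\section*{Appendix II: Derivation of the long-time density matrix}

Fix $m$. Write $X=(z,u,w,\delta,k)$ and $Y=(z,u)$, extended by zero to $n\in\mathbb Z$. The norm $\|\cdot\|$ is the $\ell^1$ norm.

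\subsection*{A. The limiting random walk}

Define translation-invariant operators by
\[
(\mathsf AY)_n=\big(-\alpha z_n+\tfrac b2u_n+\tfrac d2u_{n-1},\ -\gamma u_n+az_n+cz_{n+1}\big),\qquad
(\mathsf B\delta)_n=\big(\tfrac b2\delta_n-\tfrac d2\delta_{n-1},\ -\beta\delta_n\big).
\]
The columns of both sum to zero. The operator $\mathsf A$ generates a random walk with two internal states, whose stationary probabilities are $\mathbf p=(p_0,2p_1)$.

The eigenvalues of its Fourier symbol solve $W(s)=ade^{i\chi}+bce^{-i\chi}$. For $0<|\chi|\le\pi$ both have negative real part, because the symbol differs from an irreducible generator only off the diagonal, and $|b+de^{i\chi}|<b+d$. Near $\chi=0$ the leading eigenvalue is $s=iv\chi-\sigma^2\chi^2/2+O(\chi^3)$, with $v$ and $\sigma^2$ as in Eq.~(\ref{const}).

Let $J$ be the difference between $\mathbf pG_t$ and the distribution of a walk started at $n=0$. Remove the factor $e^{ivt\chi}$ from its Fourier transform. Up to exponentially small terms, the result is $O((|\chi|+t|\chi|^3)e^{-t\chi^2/C})$, and its derivative is $O((1+t\chi^2)^2e^{-t\chi^2/C})$. Parseval's identity gives $\|J\|_2=O(t^{-3/4})$ and $\|(n-vt)J\|_2=O(t^{-1/4})$. The Cauchy-Schwarz inequality with weight $t+(n-vt)^2$ then gives $\|J\|=O(t^{-1/2})$.

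Shifting $G_t$ by one site changes it by $O(t^{-1/2})$ in norm. Hence, for any $Z$ with a finite first moment,
\begin{equation}
\Big\|e^{\mathsf At}Z-\Big(\sum Z\Big)\mathbf pG_t\Big\|=O(t^{-1/2}).\label{llt}
\end{equation}
If $Z$ has zero sum and is supported on an interval of bounded length, then uniformly in its position,
\begin{equation}
\|e^{\mathsf At}Z\|\le C(1+t)^{-1/2}\|Z\|.\label{smooth}
\end{equation}

\subsection*{B. A conserved functional}

We seek a constant of motion
\[
\Phi(X)=\sum_n\big(\phi_nz_n+\phi_n^uu_n+\phi_n^\delta\delta_n+\phi_n^ww_n+\phi_n^kk_n\big).
\]
Write $\xi_n=\phi_n^u+\phi_n^\delta$ and $\eta_{n+1}=\phi_n^u-\phi_n^\delta$ for the weights of $x_n$ and $y_{n+1}$. By Eq.~(\ref{eom}), $\dot\Phi=0$ if
\begin{gather}
\phi_n^w=-\frac{\lambda^2m}{\gamma\Omega_n^2}\phi_n^u,\qquad\phi_n^k=-\frac{\Omega_n}\gamma\phi_n^\delta,\qquad\alpha\phi_n=a\xi_n+c\eta_n,\nonumber\\
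\binom{\xi_n}{\eta_{n+1}}=N_n\binom{b\phi_n}{d\phi_{n+1}},\qquad
N_n=\gamma\begin{pmatrix}b\gamma+g_{n+m}^2+g_n^2&-2g_{n+m}g_n\\-2g_{n+m}g_n&d\gamma+g_{n+m}^2+g_n^2\end{pmatrix}^{-1}.\label{adj}
\end{gather}
We put $\phi_{-1}=\phi_0$. The inverted matrix has determinant $\gamma^2[bd+2(g_{n+m}^2+g_n^2)]+\lambda^4m^2$. All entries of $N_n$ are therefore positive for $n\ge0$ and equal $1/2\gamma+O(1/n)$, while $N_{-1}^{12}=0$.

Let $\varepsilon_n=g_{n+m}-g_n$, so that $\varepsilon_n^2=\lambda^2m^2/4n+O(n^{-2})$. The row sums of the inverted matrix give $N_n(b,d)^T=(1,1)^T-\gamma^{-1}\varepsilon_n^2N_n(1,1)^T$. Equation~(\ref{adj}) then becomes
\[
ad\,N_n^{12}(\phi_{n+1}-\phi_n)=bc\,N_{n-1}^{12}(\phi_n-\phi_{n-1})+\nu_n\phi_n,
\]
where
\[
\nu_n=\frac{a\varepsilon_n^2(N_n^{11}+N_n^{12})+c\varepsilon_{n-1}^2(N_{n-1}^{21}+N_{n-1}^{22})}{\gamma}=\frac{\alpha\lambda^2m^2}{4\gamma^2n}+O(n^{-2})
\]
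is nonnegative. Starting from $\phi_0>0$, we obtain a nondecreasing solution.

The relative increments $\varrho_n=\phi_{n+1}/\phi_n-1$ satisfy $0\le\varrho_n\le(bc/ad+o(1))\varrho_{n-1}+C/n$. Hence $\varrho_n=O(1/n)$. Inserting this bound in the recurrence gives
\[
\varrho_n=\frac{bc}{ad}\varrho_{n-1}+\frac{\alpha\lambda^2m^2}{2\gamma ad\,n}+O(n^{-2}),\qquad\text{so that}\qquad\varrho_n=\frac{\kappa m^2}n+O(n^{-2}).
\]
We can therefore normalize the solution by
\begin{equation}
\phi_n=n^{\kappa m^2}[1+O(1/n)],\label{phi}
\end{equation}
and we define $C_m=\Phi(X(0))$. For $m=0$, $\Phi$ is the trace. The weights $\phi_n,\xi_n,\eta_n$ are strictly positive. The elements on one diagonal of a coherent state share a common phase, so $C_m\neq0$ for the product states named in Theorem 1.

Equation~(\ref{adj}) also implies $(\gamma+\Omega_n^2/\gamma)\phi_n^\delta=\frac b2\phi_n-\frac d2\phi_{n+1}-\beta\phi_n^u$. Consequently
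\begin{equation}
\phi_n^u-\phi_n=O(\phi_n/n),\quad\phi_n^w=O(\phi_n/n),\quad\phi_n^\delta=O(\phi_n/n^2),\quad\phi_n^k=O(\phi_n/n^{3/2}).\label{small}
\end{equation}

\subsection*{C. Reduction to the random walk}

Let a tilde denote multiplication by $\phi_n$. The symbol $\mathcal R$ stands for any time-independent banded matrix applied to $\tilde X$ whose columns at site $n$ are $O(1/(n+2))$. Since $\varrho_n=O(1/n)$, Eq.~(\ref{eom}) gives $\dot{\tilde Y}=\mathsf A\tilde Y+\mathsf B\tilde\delta+\mathcal R$. The equations for $w,\delta,k$ keep their form. Define
\[
Z=\tilde Y-\mathsf B\frac{\tilde k}\Omega+(\mathsf A+\gamma)\mathsf B\frac{\tilde\delta}{\Omega^2}+\Big(0,\ (\phi^u-\phi)u+\phi^\delta\delta+\phi^ww+\phi^kk\Big),
\]
with $1/\Omega$ replaced by zero at $n=-1$.

The derivative of the first two terms is $\mathsf A\tilde Y+\gamma\mathsf B(\tilde k/\Omega)+\mathcal R$. The derivative of the third is $-(\mathsf A+\gamma)\mathsf B(\tilde k/\Omega)+\mathcal R$, and the third term is itself of type $\mathcal R$. By Eq.~(\ref{small}), the fourth term and its derivative are both of type $\mathcal R$. Therefore
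\begin{equation}
\dot Z=\mathsf AZ+\mathsf F\tilde X,\label{Z}
\end{equation}
where $\mathsf F$ is banded with columns $O(1/(n+2))$.

The columns of $\mathsf A$ and $\mathsf B$ sum to zero, so $\sum Z=\Phi(X)$ identically. As $\Phi$ is conserved, $\sum\mathsf F\tilde X=0$ for all data $X$, in particular for data on a single site. Thus Eq.~(\ref{smooth}) applies to the contribution of each site to $\mathsf F\tilde X$.

Put $\mathcal M(t)=1+\sup_{t'\le t}\|\tilde Y(t')\|$. The variable $\tilde w$ is damped and driven by $\tilde Y$. The pair $\tilde\zeta=(\tilde\delta,\tilde k)$ is a damped rotation driven by $\tilde Y$. Hence $\|\tilde X(t)\|\le C\mathcal M(t)$. Splitting sums at $n=v_-t$ and using Eq.~(\ref{tails}), we get
\[
\|(n+2)^{-1}\tilde X(t)\|\le\frac{C\mathcal M(t)}{1+t},\qquad\|Z(t)-\tilde Y(t)\|\le\frac{C\mathcal M(t)}{\sqrt{1+t}} .
\]
Duhamel's formula for Eq.~(\ref{Z}) now gives
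\[
\|Z(t)-e^{\mathsf At}Z(0)\|\le C\mathcal M(t)\int_0^t\frac{dt'}{\sqrt{1+t-t'}\,(1+t')}\le C\mathcal M(t)\frac{\ln(2+t)}{\sqrt{1+t}} .
\]
It follows that $\|\tilde Y(t)\|\le\|Z(0)\|+o(1)\mathcal M(t)$, so $\mathcal M$ is bounded. With Eq.~(\ref{llt}),
\begin{equation}
\|\tilde Y(t)-C_m\mathbf pG_t\|=O(t^{-1/2}\ln t).\label{Y}
\end{equation}

It remains to bound the other variables. The derivative $\dot{\tilde\zeta}$ is a damped rotation driven by $\dot{\tilde F}$, so
\begin{equation}
\|\dot{\tilde\zeta}(t)\|\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-t')}\|\dot{\tilde Y}(t')\|\,dt'.\label{zetadot}
\end{equation}
This is bounded. Solving the last two lines of Eq.~(\ref{eom}) algebraically for $\zeta$ gives
\[
|\tilde\zeta_n|\le(\Omega_n^2+\gamma^2)^{-1/2}\big(|\dot{\tilde\zeta}_n|+|\tilde F_n|\big).
\]
With Eq.~(\ref{tails}) we conclude that $\tilde\delta$, $\tilde k$ and $\tilde w/\Omega$ have norm $O(t^{-1/2})$. The same then holds for $\tilde e$ and $\tilde f$, and $\tilde x_n$ and $\tilde y_{n+1}$ equal $\tilde u_n/2$ up to an error of this norm.

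On $[v_-t,v_+t]$ the ratio $(vt)^{\kappa m^2}/\phi_n$ is bounded. By Eq.~(\ref{phi}) it equals $1+O((1+|n-vt|)/t)$. Replacing $\phi_n$ by $(vt)^{\kappa m^2}$ in Eq.~(\ref{Y}) therefore costs $O(t^{-1/2}\ln t)$, which proves Eq.~(\ref{main}).

Every sector with $m>0$ thus tends to zero in trace norm, as does its adjoint. The blocks of $\rho$ that connect level $0$ to levels $1$ and $2$ are not fed by jumps, and decay at least as fast as $e^{-\alpha t/2}$. This proves Eq.~(\ref{trace}) for initial states with a bounded photon number. Such states are dense and the evolution contracts the trace norm, so Eq.~(\ref{trace}) holds in general.

\subsection*{D. Moments and fluxes}

Take $m=0$. Then $\phi=1$, $w$ decouples, and the last term of $Z$ vanishes. Differentiating the Fourier transform of the walk shows that a walk started at site $n$ at time $t'$ has, at time $t$, second moment about $vt$ equal to
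\[
(n-vt')^2+\sigma^2(t-t')+O(1+|n-vt'|).
\]
We insert this in Duhamel's formula. Because the columns of $\mathsf F$ sum to zero, the source at time $t'$ contributes at most $C\langle(1+|\hat n-vt'|)/(\hat n+1)\rangle$. This tends to zero as $t'\to\infty$, by Eqs.~(\ref{tails}) and (\ref{Y}). Hence $\sum(n-vt)^2Z=\sigma^2t+o(t)$.

The map from $X$ to $Z-Y$ also has zero column sums, with columns $O((n+2)^{-1/2})$. Replacing $Z$ by $Y$ therefore changes the second moment by $O(\sqrt t)$. The site index differs from the photon number by at most one, so the second part of Eq.~(\ref{moments}) follows. It makes $(\hat n-vt)/\sqrt t$ uniformly integrable, and Eq.~(\ref{main}) then gives the first part.

Finally, $\dot Y=\mathsf AY+\mathsf B\delta$ and $\|\mathsf A\mathbf pG_t\|=O(t^{-1/2})$. Thus $\|\dot Y\|=O(t^{-1/2}\ln t)$, and Eq.~(\ref{zetadot}) gives the same bound for $\dot\delta$. Hence $\dot P_1=\frac12\sum(\dot u+\dot\delta)=O(t^{-1/2}\ln t)$.

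\section*{Appendix III: Separability after a finite time}

We prove Theorem 2(b). By convexity it suffices to start from one state $\ket{i,n_0}$. Only the sector $m=0$ is then present. The part of $\rho$ in level $0$ is separable, so we need only treat levels $1$ and $2$. Put $R_n=x_n/y_n$. We first show that, as $n\to\infty$ and uniformly in $t>0$,
\begin{equation}
\frac{R_{n+1}}{R_n}\to1,\qquad|e_n|^2\le\big[\tfrac12+o(1)\big]x_ny_{n+1}.\label{far}
\end{equation}

\subsection*{A. Factorization}

Let $H_n(\tau)$ be the probability of being in $\ket{0,n}$ at time $\tau$, having started there and not having entered $\ket{0,n-1}$. For $n>n_0$, decomposition at the last exit from $\ket{0,n}$ gives
\[
z_{n+1}=z_n*r_n,\qquad r_n=ad\,P_n^{21}*H_{n+1}.
\]
The transforms obey
\[
\bar H_n=\big[s+\alpha-\bar T_{nn}-abcd\,(\bar P_n^{21})^2\bar H_{n+1}\big]^{-1},
\]
and $\bar H_n$ is the increasing limit of the truncations of this continued fraction.

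Fix $\theta'\in(\theta,\theta_c)$. There is an $N>n_0$ such that, uniformly for $s\ge-\theta'$,
\begin{equation}
\bar H_n\asymp\frac1{s+\gamma}\quad(n\ge N),\qquad\frac{\bar H_{n+1}}{\bar H_n}\to1\quad(n\to\infty).\label{H}
\end{equation}
For large $s$ this follows from $\bar H_n=(s+\alpha)^{-1}[1+O(s^{-2})]$, which is uniform in $n$. For bounded $s$, Eq.~(\ref{Pbar}) shows that the recursion for $\varkappa=\bar H/[2(s+\gamma)]$ converges uniformly to the map $\varkappa\mapsto1/(W(s)-abcd\,\varkappa)$. Since $W(s)>2\sqrt{abcd}$, this map is a strict contraction of $[0,(abcd)^{-1/2}]$ into its interior. That gives Eq.~(\ref{H}).

For a nonnegative kernel $\mathsf k$ and $s\ge-\theta$, call $e^{-s\tau}\mathsf k(\tau)/\bar{\mathsf k}(s)$ its tilted law. Let $\mathsf k$ be any of $P_n^{ij}$, $H_n$ or $r_n$ with $n\ge N$. Equations~(\ref{Pbar}) and (\ref{H}) give $\bar{\mathsf k}(s-\epsilon(s+\gamma))\le C\bar{\mathsf k}(s)$ for a fixed small $\epsilon>0$. So $(s+\gamma)\tau$ has a uniformly bounded exponential moment under all these tilted laws. Also, $H_n$ contains $e^{-\alpha\tau}$ as a convolution factor. Each tilted $r_n$ thus contains an independent exponential summand of rate $s+\alpha\asymp s+\gamma$.

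Let $\hat r$ be the tilted law of $r_N*\dots*r_{n-1}$, with mean $\tau_s$ and standard deviation $L\asymp\sqrt n/(s+\gamma)$. Lyapunov's central limit theorem applies uniformly in $s$. The exponential summands bound the standardized characteristic function by $C/(1+\chi^2)$. By Fourier inversion and dominated convergence, $\hat r$ differs from the Gaussian with the same mean and variance by $o(1/L)$ in supremum norm. By Scheff\'e's lemma it also differs by $o(1)$ in $L^1$.

\subsection*{B. A uniform ratio limit}

The mean $\tau_s$ is continuous in $s$ and tends to zero as $s\to\infty$. Given $n$ and $t$, choose $s$ with $\tau_s=t$ if $t\le\tau_{-\theta}$. Otherwise choose $s=-\theta$.

The function $z_N(\tau)$ is smooth and is positive for $\tau>0$. The direct sequence of jumps to $\ket{0,N}$ bounds it below by a power of $\tau$ near zero. It therefore vanishes at zero to a finite order $l$. Together with Eq.~(\ref{qsd}), this gives
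\[
h(\tau)\equiv e^{-s\tau}z_N(\tau)\asymp\min(\tau,1)^l\,e^{-(s+\theta)\tau}.
\]
The function $\hat z=h*\hat r$ is a constant multiple of $e^{-s\tau}z_n(\tau)$. Put $\Theta=\min(\|h\|_1/L,\|h\|_\infty)$. Replacing $\hat r$ by its Gaussian changes $\hat z$ by $o(\Theta)$ everywhere. Hence $\hat z\le C\Theta$, and $\hat z(t')-\hat z(t)=o(\Theta)$ whenever $|t'-t|=o(L)$. Moreover,
\[
\hat z(t)\ge\frac1{CL}\int_{t-\tau_s}^{t-\tau_s+L}h(\tau)\,d\tau-o(\Theta).
\]

If $(s+\theta)L\ge1$, then $t=\tau_s$ and the integral is at least $\|h\|_1/C$. If $(s+\theta)L<1$, then $L\to\infty$, because $(s+\gamma)L\asymp\sqrt n$. In this case $h\asymp\min(\tau,1)^l$ on the interval of integration, and the integral is at least $L\|h\|_\infty/C$. In both cases $\hat z(t)\ge\Theta/C$.

The ratio $\hat z(t-\tau)/\hat z(t)$ is therefore bounded, and it tends to one uniformly for bounded $(s+\gamma)\tau$. Consequently
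\begin{equation}
(z_n*\mathsf k)(t)=z_n(t)\,\bar{\mathsf k}(s)\,[1+o(1)]\label{ratio}
\end{equation}
for any family of nonnegative kernels under whose tilted laws $(s+\gamma)\tau$ has bounded mean.

For large $n$, Eq.~(\ref{block}) reads
\[
x_n=z_n*(aP_n^{11}+cP_n^{12}*r_n),\qquad y_{n+1}=z_n*(aP_n^{21}+cP_n^{22}*r_n).
\]
We express $x_n,y_n,x_{n+1},y_{n+1}$ as convolutions of $z_{n-1}$ and apply Eq.~(\ref{ratio}) with one common $s$. By Eqs.~(\ref{Pbar}) and (\ref{H}), consecutive values of each $\bar P_n^{ij}$ and of $\bar r_n$ have a ratio tending to one, uniformly in $s$. This proves the first part of Eq.~(\ref{far}).

The kernel of $e_n$ is bounded in modulus by the geometric mean of the kernels of $x_n$ and $y_{n+1}$. By the Cauchy-Schwarz inequality, Eq.~(\ref{ratio}) holds for $e_n$ with an error $o(\sqrt{x_ny_{n+1}})$. For injection into level $1$, the transform of the coherence has modulus $g_n(s+d)/E_n$. Its square divided by $\bar P_n^{11}\bar P_n^{21}$ is
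\[
\frac{(s+d)^2}{2[(s+d)(s+\gamma)+2g_n^2]}\le\frac12+o(1),
\]
uniformly in $s$. Injection into level $2$ gives the same bound with $b$ in place of $d$. One more use of the Cauchy-Schwarz inequality combines the two sources and completes the proof of Eq.~(\ref{far}).

\subsection*{C. The separable decomposition}

Random diagonal phase shifts of the field can multiply the $e_n$ by arbitrary numbers of modulus at most one. They preserve separability, as does adding nonnegative diagonal terms. It is therefore enough to construct a separable operator of the same form as $\rho$, with diagonal elements at most $x_n,y_n$ and coherences at least $|e_n|$.

Choose $\mu\in(1,\mu_*)$ and put $\epsilon=(1-\mu^{-1/2})/2$. We take first an integer $M$ large, and then $t$ large. The operator has two parts.

The first part is $Ke^{-\theta t}\mu^{-1/2}\rho_\mu^*$, truncated to $n\le M$. It is separable. By Eq.~(\ref{qsd}), its diagonal elements are a fraction $\mu^{-1/2}+o(1)$ of $x_n$ and $y_n$. Its coherences exceed $|e_n|$ for $n<M$.

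For the second part, put $\vartheta_n=\epsilon$ for $n\le M$ and $\vartheta_n=0.95$ for $n>M$. For each $l\ge M-3$ take the product vector
\[
\big(R_l^{1/4}\ket1+R_l^{-1/4}\ket2\big)\otimes\sum_{n=l}^{l+4}\Big(\frac{\vartheta_n\sqrt{x_ny_n}}5\Big)^{1/2}\ket n .
\]
Average its projector over the rotations generated by $\hat n+\sigma_{11}$, and sum over $l$. The result is separable. Each $n$ lies in at most five of these windows. By Eq.~(\ref{far}), the diagonal elements are therefore at most a fraction $\vartheta_n[1+o(1)]$ of $x_n$ and $y_n$, where $o(1)$ refers to $M\to\infty$. Each pair $\{n,n+1\}$ with $n\ge M$ lies in exactly four windows, and so receives the coherence
\[
\tfrac45\sqrt{\vartheta_n\vartheta_{n+1}}\,(x_ny_nx_{n+1}y_{n+1})^{1/4}=\tfrac45\sqrt{\vartheta_n\vartheta_{n+1}}\,\sqrt{x_ny_{n+1}}\,[1+o(1)].
\]
For $n>M$ this exceeds $|e_n|$ by Eq.~(\ref{far}), since $\frac45\times0.95>1/\sqrt2$. For $n=M$ it exceeds $|e_M|$ by Eq.~(\ref{qsd}), since $|e_M^*|^2/(x_M^*y_{M+1}^*)\le d^2/4g_M^2$ is small for large $M$.

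The two parts together use a fraction at most $\mu^{-1/2}+\epsilon+o(1)<1$ of the diagonal for $n\le M$, and at most $0.95+o(1)<1$ for $n>M$. Their sum has the required properties, which proves Theorem 2(b).

\end{document}
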